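\documentclass{amsart}
\usepackage{amsmath}
\usepackage{paralist}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\deled}{\operatorname{Del}_{\epsilon,\delta}}

\begin{document}

\title{A short proof that generic Delone sets are chaotic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of \'Alvarez L\'opez, Barral Lij\'o, Hunton, Nozawa and Parker that a generic $(\epsilon,\delta)$-Delone set in $\mathbb{R}^n$ is chaotic when $\epsilon\geq\delta$. It rests on a single elementary construction, and it also shows that the orbit of a generic set is dense in the space of all $(\epsilon,\delta)$-Delone sets.
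\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the dynamics of a typical Delone set under translations. \'Alvarez L\'opez, Barral Lij\'o, Hunton, Nozawa and Parker \cite{ABHNP} adapted Devaney's notion of chaos \cite{Devaney} to Delone sets and proved that it holds generically. We begin with the definitions needed to state their result.

\begin{definition}\label{d.delone}
Given $\epsilon,\delta>0$, a set $S\subset\mathbb{R}^n$ is called $(\epsilon,\delta)$-\emph{Delone} when
\begin{enumerate}[(i)]
\item it meets every closed disk of radius $\epsilon$ (it is $\epsilon$-\emph{relatively dense}), and
\item its distinct points are at least $\delta$ apart (it is $\delta$-\emph{separated}).
\end{enumerate}
\end{definition}

Fix $n\geq1$. The $(\epsilon,\delta)$-Delone sets in $\mathbb{R}^n$ form a space $\deled$, which carries the local rubber topology recalled in Section~\ref{s.prelim}. The group $\mathbb{R}^n$ acts on it by the translations $S\mapsto S-v$. We denote the orbit of $S$ by $[S]$, and call its closure $\overline{[S]}$ the \emph{hull} of $S$. The set $S$ is \emph{periodic} if $[S]$ is compact, and \emph{aperiodic} if $S-v=S$ only for $v=0$.

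\begin{definition}[{\cite[Definition~1.2]{ABHNP}}]\label{d.chaotic}
We call $S\in\deled$ \emph{almost chaotic} when the periodic elements of its hull are dense in the hull, and \emph{chaotic} when it is in addition aperiodic.
\end{definition}

A property is \emph{generic} when the points that have it form a \emph{residual} set, that is, a superset of a countable intersection of dense open sets. The first assertion below is \cite[Theorem~1.3]{ABHNP}. The second is the stronger form in which we prove it.

\begin{theorem}\label{t.main}
For $\epsilon\geq\delta$, a generic element of $\deled$ is chaotic. More precisely, the sets $S$ with $\overline{[S]}=\deled$ form a residual subset of $\deled$, and all of them are chaotic.
\end{theorem}

The proof in \cite{ABHNP} treats aperiodicity and almost chaos separately. For each property it defines a countable family of sets, proves them open by estimates with entourages, and proves them dense with the help of three extension lemmas. A limiting argument then produces periodic elements in the hull. We avoid these steps by showing that the generic hull is the whole space. Both properties then become statements about $\deled$ itself, and both follow from one fact: any two patches occur in a common periodic Delone set, with any prescribed large displacement between them (Lemma~\ref{l.two}).

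The ingredients have clear precedents. The closest is the work of Lenz and Stollmann on Delone Hamiltonians \cite[Section~3]{LenzStollmann}. Under the same hypothesis $\epsilon\geq\delta$, they extend a patch to a periodic Delone set, and in a second lemma they glue a patch into another Delone set. They do so by keeping a margin around the patch and adding points until no room is left, a device that also underlies the extension lemmas of \cite{ABHNP}. Lemma~\ref{l.two} is this argument carried out once, for two patches together. Its conclusion is a version of Touhey's condition that any two non-empty open sets share a periodic orbit \cite{Touhey}. The passage to a residual set of dense orbits is Birkhoff's classical transitivity argument (see \cite[Section~1.4]{KatokHasselblatt}). For colored graphs, Barral Lij\'o and Nozawa \cite{BarralNozawa} constructed an aperiodic example with dense orbit, and observed that its chaoticity amounts to the density of the periodic (quasi-transitive) classes in the whole space. Our contribution is to reduce all of Theorem~\ref{t.main}, aperiodicity included, to the one lemma. None of the results mentioned in this paragraph is assumed in the proof.

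The paper \cite{ABHNP} also constructs examples by a hyperbolic cut-and-project method, developed further in \cite{HSY}. That construction is independent of the genericity theorem, and we do not revisit it.

\section{Preliminaries}\label{s.prelim}

Write $D(x,r)$ for the closed disk in $\mathbb{R}^n$ with centre $x$ and radius $r$. Let $D_r=D(0,r)$, and let $B_r$ be its interior. In the \emph{local rubber topology}, a neighbourhood basis at $S\in\deled$ is given by the sets
\[
N_r(S)=\{\,S'\in\deled\mid S\cap B_r\subset S'+B_{1/r},\ S'\cap B_r\subset S+B_{1/r}\,\}\qquad(r>0),
\]
which shrink as $r$ grows. As in \cite{ABHNP}, we take as known that this topology is compact and metrisable and that the translation action is continuous (see \cite{BaakeLenz} and \cite[Section~3 and Appendix]{LenzStollmann}). In particular, $\deled$ has a countable base. Beyond this, we only need the evident implication
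\begin{equation}\label{e.agree}
S'\cap D_r=S\cap D_r\quad\Longrightarrow\quad S'\in N_r(S)\qquad(S,S'\in\deled).
\end{equation}

\begin{lemma}\label{l.two}
Suppose that $\epsilon\geq\delta$. Let $S,T\in\deled$, $r>0$, and $v\in\mathbb{R}^n$ with $|v|\geq2(r+\epsilon)+\delta$. Then there is a periodic $P\in\deled$ such that
\begin{equation}\label{e.two}
P\cap D_r=S\cap D_r\qquad\text{and}\qquad(P-v)\cap D_r=T\cap D_r.
\end{equation}
\end{lemma}

\begin{proof}
Put $R=r+\epsilon$, $L=2|v|$ and $\Lambda=L\mathbb{Z}^n$, and repeat the two patches periodically:
\[
A=\big((S\cap D_R)+\Lambda\big)\cup\big((T\cap D_R)+v+\Lambda\big).
\]
Non-zero vectors of $\Lambda$ have length at least $2|v|$, so the centres $\lambda$ and $v+\lambda$ ($\lambda\in\Lambda$) of these copies are at least $|v|$ apart. The disks of radius $R$ around them are therefore at least $|v|-2R\geq\delta$ apart. Hence $A$ is $\delta$-separated, and \eqref{e.two} holds with $A$ in place of $P$.

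Now fill the holes. Starting from $A$, and as long as some disk $D(x,\epsilon)$ misses the current set, add $x+\Lambda$ to that set. The set stays $\Lambda$-invariant, so every new point is at distance greater than $\epsilon$ from all the old ones. Since $\epsilon\geq\delta$ and $L\geq\delta$, the set also stays $\delta$-separated. Each step adds a point in the cube $[0,L]^n$, whose $\delta$-separated subsets have bounded cardinality, so the process stops. The final set $P$ meets every disk $D(x,\epsilon)$, and thus $P\in\deled$. It is periodic because $[P]$ is the image of $[0,L]^n$ under the continuous map $w\mapsto P-w$.

If $y\in D_r$, then $D(y,\epsilon)$ contains a point of $S$. That point lies in $D_R$, hence in $A$, so $y$ cannot be one of the added points. The same argument with $T$ applies to $y\in D_r+v$. Therefore $P$ inherits \eqref{e.two} from $A$.
\end{proof}

\section{Genericity of chaotic Delone sets}

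We now deduce Theorem~\ref{t.main}, assuming throughout that $\epsilon\geq\delta$.

\begin{proposition}\label{p.dense}
In $\deled$, the periodic Delone sets are dense, and the Delone sets with dense orbit form a residual subset.
\end{proposition}

\begin{proof}
Let $U,V\subset\deled$ be non-empty and open. Choose $S$, $T$ and $r$ with $N_r(S)\subset U$ and $N_r(T)\subset V$. By Lemma~\ref{l.two} and \eqref{e.agree}, there is a periodic $P\in U$ with a translate in $V$. As $U$ is arbitrary, the periodic sets are dense, and so is the open set
\[
V^*=\bigcup_{w\in\mathbb{R}^n}(V+w)=\{\,Q\in\deled\mid[Q]\cap V\neq\emptyset\,\}.
\]
If $V_1,V_2,\ldots$ is a base consisting of non-empty open sets, then the Delone sets with dense orbit are exactly the elements of $\bigcap_iV_i^*$.
\end{proof}

\begin{proposition}\label{p.chaotic}
If $\overline{[S]}=\deled$, then $S$ is chaotic.
\end{proposition}

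\begin{proof}
The set $S$ is almost chaotic by the first part of Proposition~\ref{p.dense}. Suppose that $S-u=S$ for some $u\neq0$. Translation by $u$ is continuous and fixes every element of $[S]$, so it fixes every element of $\deled$. Pick $a\in S$ and $b\in\mathbb{R}^n\setminus S$, and apply Lemma~\ref{l.two} to $S-a$ and $S-b$, with $r=1$ and with $v$ a large integer multiple of $u$. We obtain $P\in\deled$ with $0\in P$ and $0\notin P-v$. This is impossible, since $P-v=P$. Hence $S$ is aperiodic.
\end{proof}

Theorem~\ref{t.main} follows at once from Propositions~\ref{p.dense} and~\ref{p.chaotic}.

\begin{remark}
The theorem is never vacuous. The filling process in Lemma~\ref{l.two}, started from the empty set with $\Lambda=\delta\mathbb{Z}^n$, shows that $\deled\neq\emptyset$. By Baire's theorem, chaotic sets therefore exist and are dense. The hypothesis $\epsilon\geq\delta$ enters only once, to keep the set $\delta$-separated during the filling. As noted in \cite{ABHNP}, it cannot simply be dropped: for $n=1$ and $\epsilon=\delta/2$, the space consists of the translates of $\delta\mathbb{Z}$.
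\end{remark}

\end{document}
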